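\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{times,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Lb}{\overline L}
\newcommand{\W}{\mathcal W}
\newcommand{\aut}{\mathfrak{aut}_{CR}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rigidity at finite type points in CR dimension one]{Rigidity at every
finite type point\\ in CR dimension one:\\ Beloshapka's maximum conjecture
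without total nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beloshapka's maximum conjecture, now a theorem, says that totally nondegenerate
CR models of length at least three have no infinitesimal automorphism of
positive weight. In CR dimension one, we prove the same for every weighted
homogeneous model of finite type and codimension $k\geq 2$. The model need not
be homogeneous, regular or Levi nondegenerate. It follows that a CR
diffeomorphism between connected smooth finite type CR manifolds of CR dimension
one and codimension $k\geq2$ is determined by its value at any one point and one
complex number. In the real analytic case, every stability group is linear in
suitable holomorphic coordinates. The proof rests on a degree analysis along the
Segre varieties, which produces a divergence identity. Examples show that none
of the three hypotheses (CR dimension one, $k\geq2$, finite type) can be dropped.
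\end{abstract}

\maketitle

\section{Introduction}

The local geometry of a CR manifold is governed by the way in which brackets of
its CR vector fields fill up the tangent space. Let $M$ be a $\mathcal C^\infty$
CR manifold of CR dimension one and codimension $k\geq1$, so that
$\dim M=2+k$, and let $L_M$ be a local generator of $T^{1,0}M$. For $p\in M$, let
$D_\ell(p)\subset\C\otimes T_pM$ be spanned by the values at $p$ of the iterated
brackets of $L_M$ and $\Lb_M$ of length at most $\ell$.

\begin{Definition}
The manifold $M$ is of {\sl finite type} at $p$ if $D_\rho(p)=\C\otimes T_pM$ for
some $\rho$. The least such $\rho$ is the {\sl length}. Such a point is
{\sl regular} if all the numbers $\dim D_\ell$ are constant near it. It is
{\sl totally nondegenerate} if, for each $\ell<\rho$, the number $\dim D_\ell(p)$
has the largest value possible in the given CR dimension.
\end{Definition}

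The same terms are used in higher CR dimension. Totally nondegenerate points are
regular, but finite type points are in general not. For instance, the origin is a
non-regular point of finite type of $\{\im w_1=|z|^2,\ \im w_2=|z|^4\}$. Points of
this kind are the subject of the present paper.

\subsection{Models at finite type points}
Give the coordinates $(z,w_1,\ldots,w_k)$ of $\C^{1+k}$ integer weights $[z]=1$
and $[w_j]=m_j$, where $2\leq m_1\leq\cdots\leq m_k$. Conjugates, real parts and
imaginary parts receive the same weights. We write $u_j=\re w_j$.

\begin{Definition}\label{def-model}
A {\sl model} is a submanifold
\begin{equation}\label{model}
Q:\qquad \im w_j=\Phi_j(z,\overline z,u)\qquad (j=1,\ldots,k),
\end{equation}
of finite type at the origin, where each $\Phi_j$ is a real weighted homogeneous
polynomial of weight $m_j$ which is divisible by $z\overline z$.
\end{Definition}

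Note that $\Phi_j$ involves only those $u_i$ with $m_i<m_j$. By the theorem of
Bloom and Graham (\cite{BG}, see also \cite[Chapter IV]{BER}), near any finite
type point a real analytic generic submanifold of CR dimension one is given, in
suitable holomorphic coordinates, by
\begin{equation}\label{BG}
\im w_j=\Phi_j(z,\overline z,u)+(\text{terms of weight}>m_j)\qquad(j=1,\ldots,k),
\end{equation}
where the $\Phi_j$ define a model. Beloshapka developed the method of model
surfaces first for totally nondegenerate points \cite{Bel04}, and later for all
finite type points \cite{Bel20}.

Let $\aut(Q)$ be the Lie algebra of germs at $0$ of holomorphic vector fields
whose real parts are tangent to $Q$. The weighted homogeneous components of such a
field belong again to $\aut(Q)$. We denote by $\g_\mu$ the subspace of weight
$\mu$, and put $\g_-=\bigoplus_{\mu<0}\g_\mu$ and $\g_+=\bigoplus_{\mu>0}\g_\mu$.
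The model is said to have {\sl rigidity} if $\g_+=0$.

\begin{Conjecture}[Beloshapka's maximum conjecture \cite{Bel12}]
In any CR dimension, totally nondegenerate models of length at least three have
rigidity.
\end{Conjecture}

The conjecture has been settled. The results closest to ours are the following.
\begin{itemize}
\item[$\bullet$] Gammel and Kossovskiy \cite{GK} treated length three. Sabzevari
\cite{Sab} treated CR dimension one by Cartan's method, and found
$\dim\aut(Q)=3+k$ or $4+k$. The general case is due to Sabzevari and Spiro
\cite{SS} and, independently, to Gregorovi\v c \cite{Gr}.
\item[$\bullet$] In CR dimension one, every Tanaka symbol of length at least three
has trivial positive prolongation; see Medori and Nacinovich \cite{MN} and
Kruglikov \cite{Kr}. This gives rigidity of all \emph{regular} models with
$k\geq2$. Kruglikov also derives the general bound $4+k$ for the symmetry
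dimension, and a canonical connection when the symbol is constant.
\item[$\bullet$] For $k=1$, all finite type points are understood. Automorphisms
are determined by $2$-jets (Ebenfelt, Lamel and Zaitsev \cite{ELZ}), and
Kol\'a\v r \cite{Ko1,Ko2} classified the stability groups. The only models without
rigidity are $\im w=c|z|^{2m}$.
\item[$\bullet$] For $k\geq2$ and an arbitrary finite type point of a real analytic
manifold, general theorems give determination by jets of some finite order
\cite{BER00,LM}.
\end{itemize}

The first two groups of results say nothing about the order to which a symmetry
can vanish at a non-regular point, and the generic geometry does not control this
order. Indeed, a manifold can be locally equivalent to a totally nondegenerate
model on a dense open set and still have a symmetry that vanishes to high order
at one point (Proposition \ref{ex-infinite}). Moreover, near a non-regular finite
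type point there is in general no invariant absolute parallelism (Proposition
\ref{ex-parallelism}), so the methods of Cartan and Tanaka do not apply there.
We work instead with the degrees of polynomials along the Segre varieties.

The paper is organized as follows. Section \ref{sec-models} collects elementary
facts on weighted homogeneous vector fields. In Section \ref{sec-degree}, we show
that a symmetry of positive weight forces the model to be a branched cover
$z\mapsto z^m$ of a model on which that symmetry satisfies a divergence identity.
In Section \ref{sec-weight}, we show that, except on the sphere, this identity has
no nonzero solution of positive weight. Section \ref{sec-proof} then gives our
main result.

\begin{Theorem}[cf.\ Theorem \ref{thm-model}]
Every model of CR dimension one and codimension $k\geq2$ has rigidity. The
dimension of $\aut(Q)$ is $3+k$ or $4+k$ if $\aut(Q)$ is transitive at the origin,
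and at most $2+k$ otherwise.
\end{Theorem}

In Section \ref{sec-manifolds}, we pass to arbitrary manifolds, which need not be
real analytic or embeddable.

\begin{Theorem}[cf.\ Theorem \ref{thm-smooth}]
Let $M$ be a connected $\mathcal C^\infty$ CR manifold of finite type, of CR
dimension one and codimension $k\geq2$, and let $p$ be any point of $M$. A smooth
CR diffeomorphism $H:M\to M'$ is determined by $H(p)$ and the restriction of $dH$
to the complex line $T^c_pM$.
\end{Theorem}

\begin{Theorem}[cf.\ Theorem \ref{thm-linear}]
If moreover $M\subset\C^{1+k}$ is real analytic and generic, then its stability
group at $p$ is isomorphic to a closed subgroup of $\C^*$, and consists of linear
maps in suitable holomorphic coordinates. It is compact unless $(M,p)$ is
equivalent to its model.
\end{Theorem}

Appendix \ref{appendix} shows that these results cannot be extended to points of
infinite type. It also shows that in each CR dimension $n\geq2$ there is a finite
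type model which is totally nondegenerate of length three on a dense open set and
has no rigidity.

\section{Weighted homogeneous models}\label{sec-models}

\subsection{Graded systems}
Our induction will pass through quotients of models that are no longer CR
manifolds, so we begin in a wider setting. Let $V=\R^N$, $N\geq1$, have coordinates
$x_1,\ldots,x_N$ of positive integer weights $d_1,\ldots,d_N$, and let $R=\C[x]$.
From now on, a {\sl homogeneous} polynomial, map or vector field is a weighted
homogeneous polynomial one. A vector field has weight $\mu$ if it raises the
weights of polynomials by $\mu$. A homogeneous change of coordinates has constant
Jacobian, so it does not affect the divergence. Fields of negative weight have
divergence zero.

\begin{Lemma}\label{lem-span}
If the iterated brackets of some complex vector fields $L_1,\ldots,L_s$ of weight
$-1$ span $\C\otimes T_xV$ at one point $x$, then they do so at every point.
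\end{Lemma}

\begin{proof}
Let $I\subset R$ be the ideal generated by the determinants of $N$-tuples of
iterated brackets. It is nonzero and graded. Since $\dv L_i=0$, we have
$L_i\det(Y_1,\ldots,Y_N)=\sum_j\det(Y_1,\ldots,[L_i,Y_j],\ldots,Y_N)$, so
$L_iI\subset I$. A nonzero homogeneous element of $I$ of least weight is therefore
killed by every $L_i$. It is constant near $x$, and hence constant. Thus $1\in I$.
\end{proof}

\begin{Lemma}\label{lem-straight}
Let $Y$ be a real (resp.\ complex) field of negative weight with $Y(0)\neq0$. There
are real (resp.\ complex) homogeneous coordinates $y_1,\ldots,y_{N-1},t$ in which
$Y=\partial/\partial t$.
\end{Lemma}

\begin{proof}
Some $Yx_j$ is a nonzero constant, so a multiple $t$ of $x_j$ satisfies $Yt=1$. The
finite sum $\pi\varphi=\sum_s(-t)^sY^s\varphi/s!$ defines a ring homomorphism of
$R$ onto $\ker Y$ which preserves weights and kills $t$. As
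$\varphi=\sum_st^s\pi(Y^s\varphi)/s!$, the $N$ polynomials $\pi x_i$ $(i\neq j)$
and $t$ generate $R$. They are the required coordinates.
\end{proof}

\begin{Definition}
A {\sl graded system} is a pair $(V,L)$, where $L$ is a complex field of weight
$-1$ such that the iterated brackets of $L$ and $\Lb$ span $\C\otimes TV$. We let
$\g_\mu$ be the space of real fields $X$ of weight $\mu$ such that
\[
[X,L]=a_XL\qquad\text{for some } a_X\in R,
\]
and we put $\g=\bigoplus\g_\mu$.
\end{Definition}

The polynomial $a_X$ has weight $\mu$, so it vanishes if $\mu<0$. Moreover,
\begin{equation}\label{cocycle}
a_{[X,Y]}=Xa_Y-Ya_X,\qquad \dv[X,Y]=X\dv Y-Y\dv X.
\end{equation}
The Euler field $E=\sum d_ix_i\,\partial/\partial x_i$ lies in $\g_0$, and
$a_E=-1$. A {\sl word} of length $\nu$ is a composition of $\nu$ operators, each
equal to $L$ or $\Lb$.

\begin{Lemma}\label{lem-basic}
Let $(V,L)$ be a graded system.
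\begin{itemize}
\item[(i)] If $\varphi\neq0$ has weight $\nu$, then $\W\varphi$ is a nonzero
constant for some word $\W$ of length $\nu$.
\item[(ii)] The homogeneous automorphisms $H$ of $V$ with $H_*L=\lambda L$,
$\lambda=\lambda(H)\in\C^*$, act in a simultaneously diagonalizable way on the
polynomials of weight $\nu$, with eigenvalues of modulus $|\lambda|^\nu$. If
$\lambda(H)=1$, then $H=\id$.
\item[(iii)] If $X\in\g_\mu$, $a_X=0$ and $X(0)=0$, then $X=0$.
\item[(iv)] Either $\g_0=\R E$, or $\g_0=\R E\oplus\R J$ with $a_J=i$. In the second
case the flow of $J$ has period $2\pi$, $\dv J=0$, and $L(0)$, $\Lb(0)$ are
linearly independent.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) A polynomial killed by $L$ and $\Lb$ is constant. Now use induction on $\nu$.

(ii) If $\W$ has $p$ letters $L$ and $q$ letters $\Lb$, and $\varphi$ has weight
$p+q$, then $\W(\varphi\circ H)=\lambda^p\overline\lambda{}^q\,\W\varphi$. By (i),
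these common eigenvectors $\varphi\mapsto\W\varphi$ span the dual of the space of
polynomials of weight $\nu=p+q$.

(iii) For all words $\W$ and all homogeneous $\varphi$, we have
$(\W X\varphi)(0)=(X\W\varphi)(0)=0$. Hence $X\varphi=0$ by (i).

(iv) By (iii), the map $X\mapsto a_X$ embeds $\g_0$ in $\C$, which gives the
alternative. The flow of $J$ consists of homogeneous automorphisms with
$\lambda=e^{-it}$, so it has period $2\pi$ by (ii). The constant $\dv J$ is then
zero. Finally, $L(0)\neq0$, since otherwise all brackets would vanish at $0$. The
vectors $L(0)$ and $\Lb(0)$ are eigenvectors of the linearized flow with different
eigenvalues.
\end{proof}

\subsection{The CR frame of a model}\label{sub-frame}
Let $Q$ be a model. We identify it with $V=\C\times\R^k$ through $(z,u)$, and we
write $\zeta=\overline z$. Put $A=\C[z,w]$, where $w_j=u_j+i\Phi_j$. The equations
\eqref{model} are triangular, so
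\[
R=\C[z,\zeta,u]=A[\zeta]=\overline A[z],
\]
and the change from $(z,\zeta,u)$ to $(z,\zeta,w)$ has Jacobian $1$. In the
coordinates $(z,\zeta,w)$, the bundles $T^{0,1}Q$ and $T^{1,0}Q$ are generated by
\begin{equation}\label{frame}
\Lb=\frac{\partial}{\partial\zeta},\qquad
L=\frac{\partial}{\partial z}+\sum_{j=1}^kP_j(z,\zeta,w)\frac{\partial}{\partial w_j}.
\end{equation}
Thus $\ker\Lb=A$ and $\ker L=\overline A$, and $L$ acts on $\overline A[z]$ as
$\partial/\partial z$. The pair $(V,L)$ is a graded system. A real polynomial in
$A$ is killed by $L$ and $\Lb$, so it is constant. In particular, no $\Phi_j$
vanishes identically.

A real polynomial field $X$ satisfies $[X,L]\in R\,L$ if and only if it preserves
$A$, that is, if and only if it is the restriction to $Q$ of
$\mathsf X+\overline{\mathsf X}$ for a holomorphic polynomial field $\mathsf X$.
So our two definitions of $\g_\mu$ agree. Put $f=Xz\in A$ and
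$g=X\zeta=\overline f$. In the coordinates $(z,\zeta,w)$, we have
\begin{equation}\label{X}
X=\mathsf X+g\frac{\partial}{\partial\zeta},\qquad a_X=-Lf,\qquad
\overline{a_X}=-\frac{\partial g}{\partial\zeta}.
\end{equation}

\section{Degree analysis along the Segre varieties}\label{sec-degree}

Throughout this section, $Q$ is a model of codimension $k\geq1$, and $X$ is a
nonzero element of $\g_\mu$ with $\mu>0$. We write $a=a_X$. Let $K=\C(z,w)$. For
$\psi\in K(\zeta)$, let $\deg\psi$ be the degree in $\zeta$ of its numerator minus
that of its denominator. On $R$, this is the degree along the complex integral
curves of $\Lb$, which are the conjugate Segre varieties. The operators
$\partial/\partial z$, $\partial/\partial w_j$ and $\mathsf X$ do not increase
degrees.

Put $e=\max_j\deg P_j$. Since $[\Lb,L]\neq0$, we have $e\geq1$. Choose $j_0$ such
that $P:=P_{j_0}$ has degree $e$, and put $h=Xw_{j_0}\in A$. Applying $[X,L]=aL$ to
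$w_{j_0}$ gives
\begin{equation}\label{key}
XP-aP=Lh,\qquad\text{where }\deg Lh\leq e.
\end{equation}

\begin{Lemma}\label{lem-degree}
We have $\deg g=m+1$ for some $m\geq1$. If $\gamma\in A$ is the leading coefficient
of $g$, then $a$ has degree $m$ and leading coefficient $e\gamma$.
\end{Lemma}

\begin{proof}
Suppose that $\deg g\leq1$. Then $\deg XP\leq e$, so \eqref{key} gives $\Lb a=0$.
Also $\Lb{}^2g=0$, and by conjugation $La=-L^2f=0$. Hence $a$ is a constant of
positive weight, so $a=0$. Lemma \ref{lem-basic}(iii) now gives $X=0$, a
contradiction.

So $\deg g=m+1$ with $m\geq1$. By \eqref{X}, if $\psi$ has degree $d\neq0$, then
\begin{equation}\label{raise}
\deg X\psi=d+m,
\end{equation}
and the leading coefficient is multiplied by $d\gamma$. Apply this to $\psi=P$ and
compare leading terms in \eqref{key}.
\end{proof}

\subsection{Removing a branched covering}

\begin{Proposition}\label{prop-cover}
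There is a model $Q'$, with defining polynomials $\Phi'_j$, such that
$\Phi_j(z,\zeta,u)=\Phi_j'(z^m,\zeta^m,u)$ for all $j$. The field $X$ descends to a
nonzero infinitesimal automorphism of $Q'$ of positive weight, for which the
integer of Lemma \ref{lem-degree} equals $1$.
\end{Proposition}

\begin{proof}
Put $\widehat L=P^{-1}L$. Let $B$ be the smallest subring of $K(\zeta)$ that
contains $K$ and is stable under $\widehat L$, and let $F$ be its field of
fractions. We first prove that $F=K(\zeta^m)$.

By \eqref{frame}, the coefficients of $\widehat L$ have degree at most $0$, and
$\widehat L\zeta=0$. Hence all elements of $B$ have degree at most $0$. By
\eqref{key},
\[
[X,\widehat L]=-(\widehat Lh)\,\widehat L .
\]
So the subring $\{\psi\in B:X\psi\in B\}$, which contains $K$, is stable under
$\widehat L$. Thus $XB\subset B$ and $XF\subset F$. Suppose that a nonzero
$\psi\in B$ has a degree $d$ that is not divisible by $m$. Then \eqref{raise} gives
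$\deg X^s\psi=d+sm$ for all $s$, which is impossible in $B$. Therefore every nonzero
element of $F$ has degree divisible by $m$.

The field $F$ contains $1/P=\widehat Lz$, so $LF\subset F$. Let $p$ be the degree in
$z$ of $\Phi_1(z,\zeta)$. Then $1\leq p<m_1$. Since
$w_1=\overline w_1+2i\Phi_1$, the element $L^pw_1\in F$ is a nonzero constant
multiple of $\zeta^{m_1-p}$. The extension $K(\zeta)/K(\zeta^{m_1-p})$ is cyclic,
and its intermediate fields are generated by powers of $\zeta$. Hence
$F=K(\zeta^{m'})$ for some $m'\geq1$, and $m$ divides $m'$. But $a=-Lf$ lies in $F$
and has degree $m$. So $m'=m$.

Next, $w_j-\overline w_j=2i\Phi_j$ is divisible by $z$. Taylor's formula in
$\overline A[z]$ therefore gives
\[
\overline w_j=\sum_{s\geq0}\frac{(-z)^s}{s!}L^sw_j\ \in\ F\cap R=A[\zeta^m].
\]
Let $\sigma$ be the automorphism of $R$ that fixes $A$ and multiplies $\zeta$ by
$e^{2\pi i/m}$. It fixes $w_j$ and $\overline w_j$, and hence $u_j$ and $\Phi_j$. It
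follows that $F\cap R=\C[z,\zeta^m,u]$ and that this ring contains $\Phi_j$. Being
real, $\Phi_j$ lies in $R'=\C[z^m,\zeta^m,u]$. This defines $\Phi'_j$.

By induction on $j$, all the $m_j$ are divisible by $m$, and $\Phi'_j$ is
homogeneous for the weights $m_j/m\geq2$. The map $(z,w)\mapsto(z^m,w)$ sends $Q$ to
$Q'$ and is locally biholomorphic where $z\neq0$. By Lemma \ref{lem-span}, $Q'$ is of
finite type at the origin. So it is a model.

The real derivation $X$ preserves $F\cap R$ and the conjugate ring, and hence their
intersection $R'$. It also preserves $R'\cap A=\C[z^m,w]$. So it induces an
infinitesimal automorphism of $Q'$, of weight $\mu/m$. Finally,
$X(\zeta^m)=m\zeta^{m-1}g$ has degree $2$ in $\zeta^m$.
\end{proof}

\subsection{The divergence identity}

\begin{Proposition}\label{prop-div}
If $m=1$, then $(e-2)\dv X=2(a+\overline a)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem-degree} and \eqref{X}, we have $a\in e\gamma\zeta+A$ and
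$\overline a\in-2\gamma\zeta+A$. Hence $2a+e\overline a\in A$. Let $\delta\in A$ be
the holomorphic divergence of $\mathsf X$. By \eqref{X}, $\dv X=\delta-\overline a$.
Therefore
\[
(e-2)\dv X-2(a+\overline a)=(e-2)\delta-(2a+e\overline a)\ \in\ A .
\]
The left hand side is real, so it is constant. It has weight $\mu>0$, so it is zero.
\end{proof}

\section{Weight analysis on the divergence identity}\label{sec-weight}

Fix an integer $e\geq2$, and let $(V,L)$ be an arbitrary graded system. For
$X\in\g$, put
\[
\beta(X)=(e-2)\dv X-2(a_X+\overline{a_X}).
\]
We call $X$ {\sl balanced} if $\beta(X)=0$. By \eqref{cocycle}, the balanced fields
form a graded subalgebra $\bb=\bigoplus\bb_\mu$ of $\g$, which contains $\g_-$. The
sign of $e-2$ enters through the inequality
\[
\beta(E)=(e-2)\textstyle\sum_id_i+4>0 .
\]
Since $\beta(J)=0$ whenever $J$ exists, Lemma \ref{lem-basic}(iv) shows that
\begin{equation}\label{b0}
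\bb_0=0\qquad\text{or}\qquad\bb_0=\R J .
\end{equation}

We need two theorems of Baouendi, Ebenfelt and Rothschild. Let $M$ be a connected
real analytic generic submanifold that is holomorphically nondegenerate and of
finite type. Then the germs at any point of its infinitesimal automorphisms form a
finite dimensional space \cite[Chapter XII]{BER}. If $M$ is also real algebraic,
then every germ of a biholomorphism sending $M$ into itself is algebraic
\cite{BER96}. In CR dimension one and positive codimension, finite type implies
holomorphic nondegeneracy, because the Levi form is nonzero on a dense open set.

\begin{Lemma}\label{lem-commutator}
For every $\mu>0$, we have $[\g_{-\mu},\bb_\mu]=0$.
\end{Lemma}

\begin{proof}
Suppose not. By \eqref{b0}, there are $Y\in\g_{-\mu}$ and $X\in\bb_\mu$ with
$[Y,X]=J$. Then $L(0)$ and $\Lb(0)$ are independent, so $N\geq2$ and at least two of
the weights $d_i$ equal $1$.

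If $N=2$, then $L=\partial/\partial z$ for a complex linear coordinate $z$. The
polynomial $f=Xz$ is holomorphic, and $\beta(X)=2e\re f'$. So $f'$ is constant.
Since $\mu>0$, we get $X=0$, a contradiction.

Let $N\geq3$. Lemma \ref{lem-straight}, applied to $\Lb$, gives a polynomial map
$y:V\to\C^{N-1}$ such that $\ker\Lb=\C[y]$ and the complexified kernel of $dy$ is
$\C\Lb$. This kernel contains no nonzero real vector near $0$. So $y$ embeds a
neighbourhood of $0$ as a real algebraic generic submanifold $M$, of CR dimension
one, codimension $N-2$ and finite type, with $T^{0,1}M=\C\Lb$. Each element of $\g$
preserves $\C[y]$, so it comes from a holomorphic field with real part tangent to
$M$. In particular, $\dim\g<\infty$.

We claim that $J$ is central in $\g$. Since $\exp(2\pi\ad J)=\id$, the operator
$\ad J$ is semisimple with imaginary eigenvalues, and it has trace zero on each
real space $\g_\nu$. So the Killing form $\kappa$ of $\g$ satisfies
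$\kappa(E,J)=0$. Put $Y'=[J,Y]\in\g_{-\mu}$. Then $[X,Y']\in\bb_0=\R J$, and
\[
\mu\,\kappa(J,J)=\mu\,\kappa(Y',X)=\kappa(Y',[E,X])=\kappa(E,[X,Y'])=0 .
\]
Hence all eigenvalues of $\ad J$ vanish, and $\ad J=0$.

Consider the polynomial curve $x(s)=\exp(sY)(0)$. Since $[Y,J]=0$, we have
$\exp(sY)^*X=X+sJ$, and this field vanishes at $0$. So $X$ vanishes at $x(s)$. Also,
$Ya_X=a_J=i$ by \eqref{cocycle}, and $a_X(0)=0$. Hence $a_X(x(s))=is$. At the point
$x(s)$, we therefore have
\[
L(Xy)=X(Ly)-a_XLy=-is\,Ly ,
\]
and $Ly\neq0$ there if $s$ is small. Let $\mathsf X$ be the holomorphic field
corresponding to $X$. We have shown that $y(x(s))$ is a zero of $\mathsf X$ at which
the linear part of $\mathsf X$ has the eigenvalue $-is$. The time one map
$\mathsf H$ of $\mathsf X$ is defined near $0$ and preserves $M$, so it is
algebraic. Its Jacobian matrix at $y(x(s))$ then has entries algebraic in $s$, and
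it has the eigenvalue $e^{-is}$. This is impossible.
\end{proof}

\begin{Proposition}\label{prop-balanced}
In every graded system, $\bb_\mu=0$ for all $\mu>0$.
\end{Proposition}

\begin{proof}
Take a counterexample with $N$ minimal. In it, take a nonzero $X\in\bb_\mu$ with
$\mu>0$ minimal. If $d_j$ is the largest weight, then the coefficients of $L$ have
weights less than $d_j$. So $\partial/\partial x_j\in\g_-$, and $\g_-\neq0$. Choose a
nonzero $Y\in\g_{-\nu}$ with $\nu>0$ minimal.

The field $[Y,X]$ is balanced and has weight $\mu-\nu$. If this weight is positive,
the field vanishes by the minimality of $\mu$. If it is negative, the field vanishes
by the minimality of $\nu$. If it is zero, the field vanishes by Lemma
\ref{lem-commutator}. So $[Y,X]=0$, and $Ya_X=0$ by \eqref{cocycle}.

By Lemmas \ref{lem-basic}(iii) and \ref{lem-straight}, we may assume that
$Y=\partial/\partial x_N$. Then $a_X$ and the coefficients of $L$ and $X$ do not
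depend on $x_N$. If $N=1$, this gives $a_X=0$. If $N\geq2$, then $L$ and $X$ project
to fields $L'$ and $X'$ on $\R^{N-1}$. The pair $(\R^{N-1},L')$ is a graded system,
with $[X',L']=a_XL'$ and $\dv X'=\dv X$. So $X'$ is balanced, and $X'=0$ by the
minimality of $N$. Again $a_X=0$. In both cases Lemma \ref{lem-basic}(iii) gives
$X=0$, a contradiction.
\end{proof}

\section{Proof of the maximum conjecture for all finite type models}\label{sec-proof}

\begin{Theorem}\label{thm-model}
Let $Q\subset\C^{1+k}$ be a model in the sense of Definition \ref{def-model}.
\begin{itemize}
\item[(i)] We have $\g_+=0$, unless $k=1$ and $Q=\{\im w=c|z|^{2m}\}$ for some
$m\geq1$ and some real $c\neq0$.
\item[(ii)] If $k\geq2$, then $\aut(Q)=\g_-\oplus\g_0$, where $\g_0$ is Abelian of
dimension $1$ or $2$. The dimension of $\aut(Q)$ is $3+k$ or $4+k$ if $\aut(Q)$ is
transitive at $0$, and at most $2+k$ otherwise. The last bound is attained for
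every $k\geq2$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $X\neq0$ have positive weight. By Proposition \ref{prop-cover}, it suffices
to assume $m=1$ and to prove that $k=1$ and $\Phi_1=cz\zeta$. If $e\geq2$, then $X$
is balanced by Proposition \ref{prop-div}, which contradicts Proposition
\ref{prop-balanced}. So $e=1$. By \eqref{frame}, $[\Lb,[\Lb,L]]=0$, and by
conjugation $[L,[L,\Lb]]=0$. Thus $L$, $\Lb$ and $[L,\Lb]$ span $\C\otimes TQ$, and
$k=1$. As $P_1=2i\,\partial\Phi_1/\partial z$ has degree one in $\zeta$, the real
polynomial $\Phi_1$ is a multiple of $z\zeta$.

(ii) The first assertion follows from (i) and Lemma \ref{lem-basic}(iv). By Lemma
\ref{lem-basic}(iii), evaluation at $0$ embeds $\g_{-j}$ in the span of the
coordinate directions of weight $j$. So $\dim\g_{-1}\leq2$ and
$\sum_{j\geq2}\dim\g_{-j}\leq k$.

Suppose that $\dim\g_{-1}=2$. Write $L=X_1+iX_2$, and choose $Y_1,Y_2\in\g_{-1}$ with
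$Y_j(0)=X_j(0)$. The $Y$'s commute with the $X$'s, so
\[
(X_{j_1}\cdots X_{j_s}\varphi)(0)=(Y_{j_s}\cdots Y_{j_1}\varphi)(0)
\qquad(\varphi\in R).
\]
Hence corresponding iterated brackets agree at $0$ up to sign. Thus $\g_-$ is
transitive at $0$ and has dimension $2+k$.

Otherwise $\dim\g_{-1}\leq1$, and $\aut(Q)$ is not transitive at $0$. If $J$ exists,
its flow rotates $T_0^cQ$ and preserves the subspace $\g_{-1}(0)$, so $\g_{-1}=0$. In
all cases $\dim\g_{-1}+\dim\g_0\leq2$, which gives the bound $2+k$. It is attained by
the model $\im w_j=|z|^{2j+2}$ $(j=1,\ldots,k)$. This model admits $E$, $J$ and the
fields $\partial/\partial w_j$, and its Levi form vanishes exactly where $z=0$.
\end{proof}

The exceptions in (i) are genuine, because they admit the field
$\frac1mzw\,\partial_z+w^2\partial_w$. For $k=1$, we thus recover the known list
\cite{Ko1}.

\section{From models to arbitrary CR manifolds}\label{sec-manifolds}

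Let $M$ be a $\mathcal C^\infty$ CR manifold of CR dimension one and codimension
$k\geq2$, of finite type at $p$. We call coordinates $x=(z,u)$ centred at $p$
{\sl adapted} if $T^{1,0}M$ has a generator whose Taylor series is
\begin{equation}\label{adapted}
L_M=L+(\text{terms of weight}\geq0),
\end{equation}
where $L$ is the field \eqref{frame} of a model $Q$. In the real analytic case,
\eqref{BG} provides such coordinates. In the smooth case, replace a generator by its
Taylor polynomial of sufficiently high order. This defines a real analytic, and
hence embeddable, CR structure, whose adapted coordinates are also adapted for $M$.

If $H$ is a germ of a smooth CR diffeomorphism of $M$ fixing $p$, we define
$\lambda(H)\in\C^*$ by $dH(L_M(p))=\lambda(H)L_M(p)$.

\subsection{Taylor series}
The next proof is Poincar\'e's argument by lowest order terms. The description of
the weighted order by means of words is standard in sub-Riemannian geometry
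\cite{Bellaiche}.

\begin{Proposition}\label{prop-formal}
In adapted coordinates, the operator $T:\varphi\mapsto\varphi\circ H$ on formal
power series preserves the weighted order. Its component $T_0$ of weight zero is
induced by a homogeneous automorphism $H_0$ of $Q$ with $\lambda(H_0)=\lambda(H)$. If
$\lambda(H)=1$, then $H$ has the Taylor series of the identity.
\end{Proposition}

\begin{proof}
By \eqref{adapted} and Lemma \ref{lem-basic}(i), the weighted order of $\varphi$ is
the least length of a word in $L_M,\Lb_M$ whose value on $\varphi$ at $0$ is nonzero.
This remains true if $L_M$ is multiplied by a unit. We have $L_MT=\Lambda TL_M$ for a
unit $\Lambda$ with $\Lambda(0)=\lambda(H)$. So $T$ preserves the weighted order, and
$T=T_0+T_1+\cdots$, where $T_j$ raises weights by $j$. Here $T_0$ is a real algebra
automorphism, and the terms of weight $-1$ give $LT_0=\lambda(H)T_0L$.

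Suppose that $\lambda(H)=1$. Then $T_0=\id$ by Lemma \ref{lem-basic}(ii). If
$T\neq\id$, let $\mu>0$ be minimal with $X:=T_\mu\neq0$. Since $T$ is multiplicative,
$X$ is a real derivation of weight $\mu$. Compare the lowest order terms in
\[
[L_M,T-\id]=(\Lambda-1)\,TL_M .
\]
They show that $\Lambda-1$ has order at least $\mu$ and that $[L,X]=\Lambda_\mu L$,
where $\Lambda_\mu$ is the component of $\Lambda$ of weight $\mu$. So $X\in\g_\mu$,
contrary to Theorem \ref{thm-model}.
\end{proof}

\subsection{Smooth CR diffeomorphisms}
We use the following theorem of Kim and Zaitsev \cite[Theorem 1.7 of the arXiv
version]{KZ}. Let a family of finitely nondegenerate CR structures of finite type
depend smoothly on a parameter $t$ near $0$. Then there is an integer $r$ such that,
near any given invertible $r$-jet and for small $t$, all local CR diffeomorphisms $G$
of the structure with parameter $t$ satisfy a system $j_x^{r+1}G=\Psi_t(x,j_x^rG)$,
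with $\Psi$ smooth in all its arguments. In CR dimension one, a structure is finitely
nondegenerate wherever its Levi form is nonzero.

Let $\delta_t(z,u)=(tz,t^{m_1}u_1,\ldots,t^{m_k}u_k)$ denote the dilations in adapted
coordinates.

\begin{Lemma}\label{lem-cone}
Suppose that $H$ has the Taylor series of the identity at $p$. Let $y$ be a point at
which the Levi form of $Q$ is nonzero. Then $H=\id$ near $\delta_ty$ for all small
$t>0$.
\end{Lemma}

\begin{proof}
By \eqref{adapted}, the fields $L_t=t\,\delta_t^*L_M$ extend on any bounded set to a
smooth family for $t$ near $0$, with $L_0=L$. The map $H_t=\delta_t^{-1}H\delta_t$ is
CR for $L_t$. Put $\eta(t,x)=|j^r_x(H_t-\id)|$. Since $H-\id$ is flat at $0$, we have
$\eta(t,x)=O(t^s)$ for every $s$, uniformly on bounded sets.

So, on a small ball $\mathbb B$ centred at $y$ and for $0<t<t_0$, the maps $H_t$ and
$\id$ solve the same system of Kim and Zaitsev. Gronwall's inequality along segments
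gives a constant $C$, independent of $t$, such that
\[
\eta(t,x)\leq C\,\eta(t,x')\qquad(x,x'\in\mathbb B,\ 0<t<t_0).
\]
Fix $0<\theta<1$ with $\delta_\theta y\in\mathbb B$. Since
$H_t-\id=\delta_\theta(H_{\theta t}-\id)\delta_\theta^{-1}$, we also have
$\eta(t,\delta_\theta y)\leq C'\eta(\theta t,y)$ for a constant $C'$. Hence
\[
\eta(t,y)\leq(CC')^j\,\eta(\theta^jt,y)\longrightarrow0\qquad(j\to\infty).
\]
Thus $\eta(t,\cdot)=0$ on $\mathbb B$, that is, $H=\id$ on $\delta_t\mathbb B$.
\end{proof}

\begin{Theorem}\label{thm-smooth}
Let $M$ be a connected $\mathcal C^\infty$ CR manifold of CR dimension one and
codimension $k\geq2$, of finite type at every point. Let $H_1,H_2$ be smooth CR
diffeomorphisms of $M$ onto open subsets of a CR manifold $M'$. If, at some point
$p$, we have $H_1(p)=H_2(p)$ and $dH_1=dH_2$ on $T_p^cM$, then $H_1=H_2$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop-formal}, the closed set of points where $H_1$ and $H_2$ have
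the same Taylor series contains $p$. We must show that this set is open. The question
is local. So let $H=H_2^{-1}H_1$ be defined on a small open set $U$, and let
$S\subset U$ be the closed set where $H$ has the Taylor series of the identity.
Suppose that $S_0=S\setminus\operatorname{int}S$ is not empty.

Complete a frame $X_1,X_2$ of $T^cM$ on $U$ to a frame of $TM$. Let
$\ell_1,\ldots,\ell_k$ be the components of $[X_1,X_2]$ along the added fields. For
$q\in U$, let $\nu(q)$ be the least length of a word in $X_1,X_2$ whose value on some
$\ell_i$ is nonzero at $q$. This number is finite, since otherwise all iterated
brackets would lie in $T^c_qM$ at $q$. If $q\in S$ and $\nu(q)=0$, then Lemma
\ref{lem-cone} at $q$, with $y=0$, gives $q\in\operatorname{int}S$. So $\nu\geq1$ on
$S_0$.

Choose $q\in S_0$ with $\nu(q)$ minimal. Applying a suitable word of length
$\nu(q)-1$ to a suitable $\ell_i$, we get a real function $\psi$ which vanishes on
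$S_0$ and has $d\psi\neq0$ on $T_q^cM$. In coordinates adapted at $q$,
\[
\psi=\re(cz)+(\text{terms of weight}\geq2),\qquad c\neq0 .
\]
Take a neighbourhood $U'$ of $q$ which the hypersurface $\{\psi=0\}$ divides into two
connected halves $U'_\pm=\{\pm\psi>0\}$. These do not meet $S_0$, so $S\cap U'_\pm$ is
open and closed in $U'_\pm$. The Levi form of the model at $q$ is nonzero on a dense
set. Choose points $y_\pm$ in this set with $\pm\re(cz)>0$. By Lemma \ref{lem-cone},
$\delta_ty_\pm\in S\cap U'_\pm$ for small $t>0$. Hence $S$ contains both halves, and so
all of $U'$. This contradicts $q\in S_0$.
\end{proof}

\subsection{Linearization of stability groups}
Now let $M\subset\C^{1+k}$ be real analytic and given by \eqref{BG}. Let $\Aut(M,0)$ be
its stability group, that is, the group of germs of biholomorphisms that fix $0$ and
preserve $M$. In CR dimension one, finite type implies essential finiteness: in normal
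coordinates, essential finiteness only requires that the defining functions do not all
vanish identically on $\{u=0\}$. So two known results apply.
\begin{itemize}
\item[$\bullet$] For some $\ell$, the $\ell$-jet map is a homeomorphism of $\Aut(M,0)$
onto a real algebraic subgroup of the jet group. Moreover, $H(Z)=\Psi(Z,j_0^\ell H)$ for
a real analytic map $\Psi$, holomorphic in $Z$ and defined near
$\{0\}\times j^\ell_0\Aut(M,0)$ (Lamel and Mir \cite[Theorems 2.1 and 2.2]{LM}).
\item[$\bullet$] Every formal equivalence between $(M,0)$ and another real analytic
generic germ converges \cite{BER00}.
\end{itemize}

\begin{Theorem}\label{thm-linear}
Let $M\subset\C^{1+k}$, $k\geq2$, be a real analytic generic submanifold of CR dimension
one, of finite type at $0$, with model $Q$. Then $\lambda:\Aut(M,0)\to\C^*$ is injective,
and in suitable holomorphic coordinates all elements of $\Aut(M,0)$ are linear. If $(M,0)$
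is not biholomorphically equivalent to $(Q,0)$, the image of $\lambda$ is a finite cyclic
group or the unit circle. Otherwise it is $\C^*$, or the product of $\R_{>0}$ and a finite
cyclic group.
\end{Theorem}

\begin{proof}
Injectivity follows from Proposition \ref{prop-formal}. The group $\Aut(M,0)$ is a Lie group
with finitely many components, and $\lambda$ is continuous.

Suppose first that $|\lambda|\equiv1$. Then the group is finite cyclic or a circle, and
$(M,0)$ is not equivalent to $(Q,0)$, which has dilations. By compactness and the
parametrization $\Psi$, all elements of the group are defined on a common neighbourhood of
$0$. Bochner's average $\int dH(0)^{-1}\circ H$, taken with respect to the Haar measure, is
a local biholomorphism which linearizes them.

Suppose next that $s=|\lambda(H)|\neq1$ for some $H$. We argue in the manner of Poincar\'e
and Dulac; compare \cite{KY} for hypersurfaces. Restriction to $M$ preserves the weighted
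order of holomorphic series. By Proposition \ref{prop-formal} and Lemma \ref{lem-basic}(ii),
$H$ acts on $\C[[z,w]]$ in a block triangular way, and the eigenvalues of the block of weight
$\nu$ have modulus $s^\nu$. Modulo terms of any given high weight, project $z$ and $w_j$ onto
the sums of the generalized eigenspaces with eigenvalues of modulus $s$ and $s^{m_j}$,
respectively. In the limit, we obtain formal coordinates that differ from the old ones by terms
of higher weight. Products of generalized eigenvectors are generalized eigenvectors, so $H$ is
homogeneous in these coordinates. The ideal of $M$ in $\C[[z,w,\overline z,\overline w]]$ is
invariant under $H$, and different weights have disjoint spectra. So this ideal contains the
homogeneous components of its elements, and in particular the polynomials $\im w_j-\Phi_j$.
Thus $(M,0)$ is formally, and hence biholomorphically, equivalent to $(Q,0)$.

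It remains to treat $M=Q$. The image of $\lambda$ contains $\R_{>0}$, and the group has finitely
many components. This gives the stated list. By injectivity, each $H$ equals $H_0$ and so is
homogeneous. By Lemma \ref{lem-basic}(ii), the group is diagonalizable on each homogeneous
component of $A$. In each such component, choose eigenvectors that span a complement to the span
of the products of elements of lower weight. Together, these eigenvectors form holomorphic
coordinates in which the group is linear.
\end{proof}

\appendix
\section{Examples showing that the results are optimal}\label{appendix}

We saw in Section \ref{sec-proof} that the hypothesis $k\geq2$ is needed. We now examine the other
two hypotheses, and the reduction to an absolute parallelism obtained in \cite{Sab} for totally
nondegenerate models. Let $Q$ be a totally nondegenerate model of CR dimension one and codimension
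$k\geq2$. Its algebra $\g_-$ is transitive \cite{Bel04}. The first example follows the idea of the
known examples in $\C^2$ \cite{Kow}.

\begin{Proposition}\label{ex-infinite}
For each $s\geq1$, there is a real analytic generic germ $(M,0)$ in $\C^{1+k}$ which is locally
equivalent to $Q$ on a dense open subset, and which has an infinitesimal automorphism vanishing at
$0$ to order exactly $s+1$.
\end{Proposition}

\begin{proof}
Let $\tau(\xi)$ be the real analytic solution of $\im(1+i\tau)^{-s}=\xi$ with $\tau(0)=0$. In
coordinates $(z,w_1,\ldots,w_{k-1},\omega)$, define $M$ by the first $k-1$ equations of $Q$ and by
\[
\im\omega=(\re\omega)\;\tau\big((\re\omega)^s\,\Phi_k\big).
\]
Where $\omega\neq0$, this equation says that $\im\omega^{-s}=\Phi_k$. So the substitution
$w_k=\omega^{-s}$ is a local equivalence with $Q$ there. It transforms the symmetry
$\partial/\partial w_k$ into $-\frac1s\omega^{s+1}\partial/\partial\omega$.
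\end{proof}

\begin{Proposition}\label{ex-higher}
For each $n\geq2$, there is a weighted homogeneous generic submanifold of CR dimension $n$ and
codimension $n^2+1$ which is of finite type everywhere, is totally nondegenerate of length three on a
dense open set, and has nontrivial automorphisms tangent to the identity at $0$.
\end{Proposition}

\begin{proof}
Use the coordinates $z\in\C^n$, $w\in\C$ and $(W_{jl})\in\C^{n\times n}$. Put $y=W_{11}$,
$Z_2=z_2y-z_1w$, and $Z_j=z_j$ for $j\neq2$. Consider the submanifold
\[
\im w=2\re(z_1\overline z_2),\qquad W_{jl}-\overline{W_{lj}}=2i\,Z_j\overline Z_l
\qquad(1\leq j,l\leq n).
\]
Its equations are triangular and homogeneous for the weights $[z_j]=1$, $[w]=2$, $[Z_2]=3$ and
$[W_{jl}]=[Z_j]+[Z_l]$. For $t\in\R$, the map
\[
z_2\mapsto z_2+tz_1y,\qquad w\mapsto w+ty^2,
\]
with all other coordinates fixed, is tangent to the identity. It preserves $Z$ and $W$. It also
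preserves the first equation, because $\im y=|z_1|^2$.

On the part of the submanifold where $z_1\neq0$, we have $y\neq0$. There $Z$, $W$ and $\omega=w/y^2$
are local holomorphic coordinates, and the first equation becomes
\[
\im\omega=2\re\frac{Z_2\overline z_1}{y^2\,\overline y}.
\]
Let $L_j$ be the $(1,0)$ fields with $L_jZ_l=\delta_{jl}$. They project to the standard fields of the
quadric $\{W_{jl}-\overline{W_{lj}}=2iZ_j\overline Z_l\}$. So the $n^2$ brackets $[L_j,\Lb_l]$ are
independent modulo the complex tangent space, which is the largest possible number. Brackets of length
three project to zero. The field $[L_2,\Lb_1]$ kills $z_1$, $y$, $Z_2$ and their conjugates, and hence
kills $L_1\omega$. Using $L_1y=2i\overline z_1$ and $y-\overline y=2i|z_1|^2$, we find
\[
[L_2,\Lb_1]\,\omega=-\frac{2i}{y\,\overline y^2},\qquad
\big[L_1,[L_2,\Lb_1]\big]\,\omega=-\frac{4\overline z_1}{|y|^4}\neq0 .
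\]
This gives the one remaining direction. So the submanifold is totally nondegenerate of length three
where $z_1\neq0$. By Lemma \ref{lem-span}, it is of finite type everywhere.
\end{proof}

For $k=1$, an obstruction like the next one was noted in \cite[Example 1.2]{KZ}.

\begin{Proposition}\label{ex-parallelism}
Let $\widetilde Q$ be the preimage of $Q$ under $(z,w)\mapsto(z^2,w)$. Then $\widetilde Q$ is a model, and
no fibre bundle over a neighbourhood of $0$ in $\widetilde Q$ carries a smooth absolute parallelism such
that all local infinitesimal CR automorphisms lift to symmetries of it.
\end{Proposition}

\begin{proof}
The manifold $\widetilde Q$ is a model by Lemma \ref{lem-span}. Choose $Y\in\g_{-1}$ on $Q$ with $Yz=1$.
On $\widetilde Q\cap\{z\neq0\}$, it lifts to an infinitesimal automorphism $\widetilde Y$ with
$\widetilde Yz=1/(2z)$. Suppose that a lift of $\widetilde Y$ to the bundle commutes with a smooth frame.
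Along any smooth curve, its components in that frame then satisfy a linear differential system with smooth
coefficients. So they stay bounded along a curve that lies over $\{z\neq0\}$ and ends at a point over $0$.
This contradicts $\widetilde Yz=1/(2z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER96} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it Algebraicity of holomorphic
mappings between real algebraic sets in $\C^n$}, Acta Math. {\bf 177} (1996), 225--273.

\bibitem{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it Real submanifolds in complex space
and their mappings}, Princeton Math. Series {\bf 47}, Princeton Univ. Press, 1999.

\bibitem{BER00} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it Convergence and finite
determination of formal CR mappings}, J. Amer. Math. Soc. {\bf 13} (2000), 697--723.

\bibitem{Bellaiche} A. Bella\"iche, {\it The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian
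geometry, Progr. Math. {\bf 144}, Birkh\"auser, 1996, 1--78.

\bibitem{Bel04} V. K. Beloshapka, {\it Universal models for real submanifolds}, Math. Notes {\bf 75}
(2004), 475--488.

\bibitem{Bel12} V. K. Beloshapka, {\it Model-surface method: an infinite-dimensional version}, Proc.
Steklov Inst. Math. {\bf 279} (2012), 14--24.

\bibitem{Bel20} V. K. Beloshapka, {\it CR-manifolds of finite Bloom--Graham type: the model surface
method}, Russ. J. Math. Phys. {\bf 27} (2020), 155--174.

\bibitem{BG} T. Bloom and I. Graham, {\it On ``type'' conditions for generic real submanifolds of
$\C^n$}, Invent. Math. {\bf 40} (1977), 217--243.

\bibitem{ELZ} P. Ebenfelt, B. Lamel and D. Zaitsev, {\it Finite jet determination of local analytic CR
automorphisms and their parametrization by $2$-jets in the finite type case}, Geom. Funct. Anal. {\bf 13}
(2003), 546--573.

\bibitem{GK} R. V. Gammel and I. G. Kossovskiy, {\it The envelope of holomorphy of a model third-degree
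surface and the rigidity phenomenon}, Proc. Steklov Inst. Math. {\bf 253} (2006), 22--36.

\bibitem{Gr} J. Gregorovi\v c, {\it On the Beloshapka's rigidity conjecture for real submanifolds in
complex space}, arXiv:1807.03502.

\bibitem{KY} K.-T. Kim and J.-C. Yoccoz, {\it CR manifolds admitting a CR contraction}, J. Geom. Anal.
{\bf 21} (2011), 476--493.

\bibitem{KZ} S.-Y. Kim and D. Zaitsev, {\it Equivalence and embedding problems for CR-structures of any
codimension}, Topology {\bf 44} (2005), 557--584; arXiv:math/0108093.

\bibitem{Ko1} M. Kol\'a\v r, {\it Normal forms for hypersurfaces of finite type in $\C^2$}, Math. Res.
Lett. {\bf 12} (2005), 897--910.

\bibitem{Ko2} M. Kol\'a\v r, {\it Local symmetries of finite type hypersurfaces in $\C^2$},
arXiv:math/0609348.

\bibitem{Kow} R. T. Kowalski, {\it A hypersurface in $\C^2$ whose stability group is not determined by
$2$-jets}, Proc. Amer. Math. Soc. {\bf 130} (2002), 3679--3686.

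\bibitem{Kr} B. Kruglikov, {\it On CR manifolds of CR dimension 1}, arXiv:2603.21441.

\bibitem{LM} B. Lamel and N. Mir, {\it Parametrization of local CR automorphisms by finite jets and
applications}, J. Amer. Math. Soc. {\bf 20} (2007), 519--572; arXiv:math/0608047.

\bibitem{MN} C. Medori and M. Nacinovich, {\it Levi--Tanaka algebras and homogeneous CR manifolds},
Compositio Math. {\bf 109} (1997), 195--250.

\bibitem{Sab} M. Sabzevari, {\it Biholomorphic equivalence to totally nondegenerate model CR manifolds and
Beloshapka's maximum conjecture}, arXiv:1601.01164.

\bibitem{SS} M. Sabzevari and A. Spiro, {\it On the geometric order of totally nondegenerate CR manifolds},
arXiv:1807.03076.

\end{thebibliography}

\end{document}
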